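\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{Exact Peak Amplitudes of Higher-order Nondegenerate Solitons of the Manakov Model via the Gram-determinant Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact range of the field is determined for the Gram-determinant soliton solutions of the Manakov system, for any order, any number of components and poles of any multiplicity. When the spectral parameters and polarizations are fixed and the positions and phases vary, the field values fill, up to closure, an explicit convex set. Sharp two-sided bounds for the peak amplitude follow in terms of the conserved mass matrix, with all cases of equality for the lower bound identified when the poles are simple. The scalar rule that amplitudes add up survives only for parallel polarizations. For the second-order nondegenerate solution, the peak amplitude is obtained in closed form and has three velocity regimes. Any number of nondegenerate solitons with a common polarization frame produce a peak no higher than the sum of their maximal heights. A small misalignment of the frames can break this limit, but no arrangement exceeds it by a factor of more than $5/2$, whatever the number of solitons and components.
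\end{abstract}

\section{Introduction}

Solitons arise when nonlinearity compensates the dispersive spreading of a wave packet, and the nonlinear Schr\"odinger (NLS) equation is the standard integrable model for this process \cite{ZS}. Its vector extension, the Manakov system \cite{Man}, describes light in birefringent fibres and matter waves in multi-component condensates. Vector solitons carry a polarization, which changes in collisions \cite{RLH,Tsu}. While several solitons overlap, the field may rise well above the height of each of them. The largest possible peak is a basic characteristic of the interaction, both for the control of optical pulses and for the theory of extreme waves.

A degenerate Manakov soliton has one spectral parameter. A nondegenerate soliton binds several orthogonally polarized modes with equal velocities and different widths. Such multi-mode states go back to Nogami and Warke \cite{NW}. Their profiles and collisions were studied by the Hirota method \cite{Sta,Ram} and by the Darboux transformation (DT) \cite{Qin}. More recently, the stationary solutions were classified for any number of components \cite{GLW}, and the asymptotic stability of multi-solitons was established \cite{HLS}. Santhiya and Vinayagam \cite{SV} wrote the $N$th-order two-component solution as a ratio of Gram determinants, examined collisions up to fifth order, and showed by example that the peak heights can be tuned through the coefficients of the eigenfunctions.

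These studies do not determine how far such tuning can go. For the scalar equation the answer is known. In the normalization used below, the largest amplitude of an $N$-soliton with spectral parameters $\epsilon_j+i\eta_j$ is $\sum_j\eta_j$, whatever the velocities \cite{Sun,Gir}, and a similar rule holds for finite-gap solutions \cite{BT,Wri}. Iterating the DT gives the same upper bound for the Manakov system. However, this bound ignores the polarizations, and we are not aware of a sharp replacement for it.

In this work, we complete the $N$-fold formula of \cite{SV} by finding exactly which values its solutions take (Theorem 1). The result holds for $n$ components and multiple poles, and it includes a recipe for the coefficients that produce a prescribed value. From it we derive sharp bounds for the peak amplitude (Theorems 2 and 3), a closed formula at second order (Theorem 4), and the laws that limit the peak in collisions of arbitrarily many nondegenerate solitons (Theorems 5--7). For example, the two fourth-order nondegenerate families in Figures 5(b) and 6 of \cite{SV} have peak amplitudes exactly $4$ and $3.1$, whereas the scalar rule gives $6$ and $6.1$.

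The paper proceeds as follows. Section 2 recalls the model and its Gram-determinant solutions. Section 3 determines their range. Sections 4 and 5 treat second-order solutions and higher-order collisions, and Section 6 concludes. The asymptotic analysis is given in the Appendix.

\section{Model Equation and Its Gram-determinant Solutions}

We consider the $n$-component Manakov system
\begin{equation}\label{man}
iq_t+q_{xx}+2|q|^2q=0,
\end{equation}
where $q=(q_1,\ldots,q_n)$ is a row vector. Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $*$ and $\dagger$ denote complex and Hermitian conjugation.

Let $\Lambda$ be an $N\times N$ matrix with eigenvalues $\lambda_j=\epsilon_j+i\eta_j$, $\eta_j>0$, listed with multiplicity, and with one Jordan block for each distinct eigenvalue. We call a matrix $C$ with $N$ columns \emph{admissible} if it annihilates no eigenvector of $\Lambda$. Put
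\[
G_C=\int_0^\infty e^{-i\Lambda^\dagger s}C^\dagger C\,e^{i\Lambda s}\,ds,
\qquad\text{so that}\qquad G_C\Lambda-\Lambda^\dagger G_C=iC^\dagger C .
\]
The kernel of $G_C$ is invariant under $\Lambda$ and lies in $\ker C$. Hence $G_C>0$ for admissible $C$. For an admissible $n\times N$ matrix $C$ and an admissible row $a_0$, define
\begin{equation}\label{sol}
a=a_0e^{-i(\Lambda x+\Lambda^2t)},\qquad G=G_a+G_C,\qquad q=-i\,aG^{-1}C^\dagger .
\end{equation}
The Gram matrix $G$ is positive definite and satisfies
\begin{equation}\label{lyap}
G\Lambda-\Lambda^\dagger G=i(a^\dagger a+C^\dagger C).
\end{equation}

In the case of \emph{simple poles}, $\Lambda$ is diagonal with distinct entries, and the columns $c_j\ne0$ of $C$ are the polarization vectors. With $M=-iG$, Eq.~\eqref{sol} becomes
\[
q_k=\frac{1}{\det M}\det\begin{pmatrix}M&C^\dagger e_k\\ a&0\end{pmatrix},
\qquad M_{lj}=\frac{a_l^*a_j+c_l^\dagger c_j}{\lambda_j-\lambda_l^*},
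\]
where $e_k$ is the $k$th coordinate vector. For $n=2$ and $a_0=(1,\ldots,1)$ this is the solution of \cite[Theorem 1]{SV}, after a scalar factor is cancelled from each eigenfunction. Matrix formulas of the type \eqref{sol} are known \cite{ADM,FKKS}, and we include a direct verification for completeness.

\head{Proposition (Solution and Mass Matrix)}
\emph{The function \eqref{sol} solves Eq.~\eqref{man}. Moreover,}
\begin{equation}\label{mass}
H:=\frac12\int_{\mathbb R}q^\dagger q\,dx=\frac12\,CG_C^{-1}C^\dagger,\qquad \tr H=\sum_j\eta_j .
\end{equation}

\head{Proof.}
Let $\mathcal L=i\partial_t+\partial_x^2$. We have $\mathcal La=0$ and $G_a=\int_{-\infty}^xa^\dagger a\,dx'$. Hence $G_x=a^\dagger a$, $G_t=i(a^\dagger a_x-a_x^\dagger a)$ and $\mathcal LG=2a_x^\dagger a$. Put $z=aG^{-1}$. Applying $\mathcal L$ to $zG=a$ gives
\[
\mathcal Lz+2(za^\dagger)_x\,z=0 .
\]
Multiplying Eq.~\eqref{lyap} by $G^{-1}$ and taking the trace gives $za^\dagger+\tr(CG^{-1}C^\dagger)=2\sum_j\eta_j$. Since $\partial_x(CG^{-1}C^\dagger)=-q^\dagger q$, it follows that $(za^\dagger)_x=|q|^2$. Thus $q=-izC^\dagger$ solves Eq.~\eqref{man}.

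As $x\to-\infty$, $G\to G_C$. As $x\to+\infty$, $0<G^{-1}\le e^{i\Lambda x}G_{a(0,t)}^{-1}e^{-i\Lambda^\dagger x}\to0$. Integration of $\partial_x(CG^{-1}C^\dagger)$ now gives the formula for $H$, and its trace follows from the equation for $G_C$.\done

The solution is unchanged under $(\Lambda,C,a_0)\mapsto(T^{-1}\Lambda T,CT,a_0T)$ for invertible $T$. We may therefore assume, when convenient, that
\begin{equation}\label{norm}
G_C=I,\qquad \Lambda-\Lambda^\dagger=iC^\dagger C,\qquad 2H=CC^\dagger .
\end{equation}

\section{Exact Range of the $N$-fold Solution}

We fix $\Lambda$ and $C$, and let $a_0$ run through all admissible rows. For simple poles, this is the same as multiplying each $c_j$ by an arbitrary nonzero constant. It varies the positions and phases of the incoming modes and keeps their widths, velocities and polarizations (see the Appendix). The \emph{range} and the \emph{peak amplitude} of this family are
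\[
\cR=\overline{\{q^\dagger(x,t):\ x,t\in\mathbb R,\ a_0\text{ admissible}\}}\subset\mathbb C^n,
\qquad \cA=\sup_{a_0,x,t}|q(x,t)| .
\]
To describe them, we introduce the space $\cK$ of rational vector functions
\[
f_y(\lambda)=C(\lambda-\Lambda)^{-1}y,\qquad y\in\mathbb C^N,
\]
and write
\[
\|f\|_\infty=\max_{\lambda\in\mathbb R}|f(\lambda)|,\qquad \ell(f)=\lim_{\lambda\to\infty}\lambda f(\lambda).
\]
Thus $\ell(f_y)=Cy$. If $f_y=0$, then $C\Lambda^ky=0$ for all $k$, so $G_Cy=0$ and $y=0$. Hence $\dim\cK=N$. A vector $y$ is \emph{cyclic} if the vectors $\Lambda^ky$ span $\mathbb C^N$. For simple poles this means that all $y_j\ne0$.

\subsection{Connection Between Field Values and Bounded Rational Functions}

\head{Theorem 1 (Exact Range of the General $N$-fold Solution)}
\emph{For every $n$, $N$, $\Lambda$ and admissible $C$,}
\begin{equation}\label{range}
\cR=\{\ell(f):\ f\in\cK,\ \|f\|_\infty\le1\}.
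\end{equation}
\emph{In particular, $\cR$ is compact and convex. For simple poles,}
\begin{equation}\label{range2}
\cR=\Bigl\{\sum_{j=1}^Ny_jc_j:\ \Bigl|\sum_{j=1}^N\frac{y_jc_j}{\lambda-\lambda_j}\Bigr|\le1\ \text{for all }\lambda\in\mathbb R\Bigr\}.
\end{equation}
\emph{If $y$ is cyclic and $\|f_y\|_\infty\le1$, then $q^\dagger(0,0)=iCy$ for some admissible $a_0$.}

\medskip
The algebra in the proof is that of the bounded real lemma of control theory \cite{LR}. Related Riccati equations are used to solve inverse problems for Dirac systems \cite{FKKS,FKRS}. Completion by spectral factorization is also familiar from pulse design \cite{SLR}.

\head{Proof.}
Let $a$ be any row, $G=G_a+G_C$, and $y$ any column. For real $\lambda$ put $u=(\lambda-\Lambda)^{-1}y$. Since $\Lambda u=\lambda u-y$, multiplying Eq.~\eqref{lyap} by $u^\dagger$ and $u$ gives $2\im(y^\dagger Gu)=|au|^2+|f_y|^2$. Equivalently,
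\begin{equation}\label{key}
|1+iau|^2+|f_y|^2=1+2\im\bigl[(y^\dagger G-a)u\bigr].
\end{equation}

Given a solution and a point $(x,t)$, choose $y=G^{-1}a^\dagger$. The right-hand side of Eq.~\eqref{key} equals $1$, so $\|f_y\|_\infty\le1$. Also $q^\dagger=iCy=\ell(if_y)$. The set on the right of Eq.~\eqref{range} is compact, and therefore contains $\cR$.

Conversely, let $y$ be cyclic with $\|f_y\|_\infty\le1$, and put $E(\lambda)=\det(\lambda-\Lambda)$. On the real axis, $|E|^2(1-|f_y|^2)$ is a nonnegative monic polynomial of degree $2N$. Hence
\begin{equation}\label{fac}
|E|^2(1-|f_y|^2)=|P|^2
\end{equation}
for a monic polynomial $P$ of degree $N$ with no zeros in the open upper half-plane. Since $y$ is cyclic, the linear map $a\mapsto E\,au$ is injective, so it maps the rows onto the polynomials of degree less than $N$. We can therefore choose $a$ such that
\[
P=E\,(1+iau)=\det(\lambda-\Lambda+iya).
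\]
If $a$ annihilated an eigenvector of $\Lambda$, then $P$ would vanish at its eigenvalue. Thus $a$ is admissible.

By Eqs.~\eqref{key} and \eqref{fac}, the rational function $(y^\dagger G-a)(\lambda-\Lambda)^{-1}y$ is real on the real axis. Its poles are then symmetric about this axis, but they can lie only above it. The function has no poles and vanishes at infinity, so it is zero. Cyclicity gives $a=y^\dagger G$. With $a_0=a$, we obtain $q^\dagger(0,0)=iCy$.

Finally, cyclic vectors are dense in $\mathbb C^N$, because $\Lambda$ has one Jordan block per eigenvalue. They are therefore dense in the ball $\|f_y\|_\infty\le1$, which proves Eq.~\eqref{range}.\done

The proof is constructive. For simple poles, the coefficients that produce the value $iCy$ are
\[
a_{0j}=\frac{P(\lambda_j)}{i\,y_jE'(\lambda_j)},\qquad j=1,\ldots,N .
\]
The largest amplitude in a given component, or along any polarization, is the maximum of a linear function over the convex set \eqref{range}.

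\subsection{Amplitude Bounds from the Mass Matrix}

\head{Theorem 2 (Two-sided Amplitude Bound)}
\emph{For every unit vector $v\in\mathbb C^n$, we have $Hv\in\cR$ and}
\begin{equation}\label{ell}
|v^\dagger p|^2\le(\tr H)\,v^\dagger Hv\qquad\text{for all }p\in\cR .
\end{equation}
\emph{Consequently,}
\begin{equation}\label{two}
\|H\|\le\cA\le\sqrt{\|H\|\,\tr H}.
\end{equation}
\emph{The scalar value $\cA=\sum_j\eta_j$ occurs if and only if $C$ has rank one.}

\head{Proof.}
Assume Eq.~\eqref{norm} and define
\[
S(\lambda)=I+iC(\lambda-\Lambda)^{-1}C^\dagger .
\]
Eq.~\eqref{key} with $a=0$ and $y=C^\dagger v$ gives $|f_y|^2=2\im(v^\dagger f_y)$. Hence $|Sv|=|v+if_y|=|v|$, and $S$ is unitary on the real axis. The function
\begin{equation}\label{fv}
f^v=\frac{(S-I)v}{2i}\in\cK
\end{equation}
has $\|f^v\|_\infty\le1$ and $\ell(f^v)=Hv$. Thus $Hv\in\cR$.

For a solution, put $X=G^{-1}$ and $y=Xa^\dagger$. Eq.~\eqref{lyap} becomes $\Lambda X-X\Lambda^\dagger=i(yy^\dagger+XC^\dagger CX)$. Taking the trace and using $X-X^2\le I/4$, we find
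\[
|y|^2=\tr\bigl[(X-X^2)C^\dagger C\bigr]\le\tfrac12\tr H .
\]
Therefore $|v^\dagger q^\dagger|^2\le|C^\dagger v|^2|y|^2\le(\tr H)\,v^\dagger Hv$, which proves Eqs.~\eqref{ell} and \eqref{two}. The last statement follows because $\|H\|=\tr H$ exactly when $H$, and hence $C$, has rank one.\done

Both bounds in Eq.~\eqref{two} are sharp. The lower one is attained by a single nondegenerate soliton (Section 4.1). For the upper one, take any nonzero $H_0=\operatorname{diag}(\mu_1,\ldots,\mu_n)$ with $\mu_1\ge\cdots\ge\mu_n\ge0$, and set
\[
N=n,\quad \eta=\frac{\tr H_0}{n},\quad\lambda_j=jD+i\eta,\quad
c_j=\sum_{k=1}^n\sqrt{\frac{\mu_k}{\tr H_0}}\,e^{2\pi ij(k-1)/n}e_k,\quad y_j=\eta .
\]
As $D\to\infty$, we have $G_C\to I/(2\eta)$, $H\to H_0$ and $\|f_y\|_\infty\to1$, while $|Cy|^2=\mu_1\tr H_0$.

\subsection{Criterion for the Absence of Amplitude Gain}

We now decide when the peak amplitude has its least possible value $\|H\|$. Two standard facts are needed.

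The first is the interpolation formula behind the Bernstein inequality for scalar rational functions (compare \cite{BE}). Let $E=U-iV$ be a monic polynomial with all zeros in the upper half-plane, where $U$ and $V$ are real polynomials. The leading coefficient $h$ of $V$ is the sum of the imaginary parts of these zeros. By the Hermite--Biehler theorem \cite{Lev}, the zeros $\xi_m$ of $U$ are real and simple, and $w_m=V(\xi_m)/U'(\xi_m)>0$. We call $\xi_m$ and $w_m$ the \emph{nodes} and \emph{weights} of $E$. Lagrange interpolation at the nodes gives
\begin{equation}\label{quad}
\ell(f)=-i\sum_mw_mf(\xi_m)\quad\text{for }f=\frac PE,\ \deg P<\deg E,
\qquad\sum_mw_m=h .
\end{equation}
The function $V/E$ has $\ell(V/E)=h$. It equals $i$ at the nodes and has modulus less than $1$ at all other real points.

The second fact concerns continuous real functions $\varphi,\psi$ on $\mathbb R$ that vanish at infinity. If $\max\varphi=1$, then
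\begin{equation}\label{pert}
\max(\varphi+\tau\psi)=1+\tau\max_{\{\varphi=1\}}\psi+o(\tau),\qquad\tau\downarrow0,
\end{equation}
because the maximum points accumulate only on the set $\{\varphi=1\}$.

\head{Theorem 3 (Equality in the Lower Bound)}
\emph{Let the poles be simple, and let $v$ be a unit vector with $Hv=\|H\|v$. Then $\cA=\|H\|$ if and only if both of the following conditions hold.}
\begin{enumerate}
\item[(a)] \emph{Every $c_j$ is parallel or orthogonal to $v$.}
\item[(b)] \emph{With the nodes and weights of $E=\prod_{c_j\parallel v}(\lambda-\lambda_j)$, every $g\in\cK$ with $v^\dagger g\equiv0$ satisfies}
\[
|\ell(g)|^2\le\|H\|\sum_mw_m|g(\xi_m)|^2 .
\]
\end{enumerate}

\head{Proof.}
Under (a), the matrix $G_C$ is block diagonal, and Eq.~\eqref{mass} gives $\|H\|=\sum_{c_j\parallel v}\eta_j=h$. The elements of $\cK$ are then the sums $f=(P/E)v+g$, with $\deg P<\deg E$ and $g$ as in (b). If (b) also holds, Eq.~\eqref{quad} and the Cauchy--Schwarz inequality give
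\[
|\ell(f)|^2\le h\sum_mw_m|f(\xi_m)|^2\le h^2\|f\|_\infty^2 .
\]
Hence $\cA=\|H\|$.

Conversely, let $\cA=\|H\|$ and assume Eq.~\eqref{norm}. The function \eqref{fv} is extremal, so $\|f^v\|_\infty=1$. Its modulus equals $1$ exactly on $Z=\{\xi\in\mathbb R:S(\xi)v=-v\}$, where $f^v=iv$. Suppose that $v^\dagger f_y=0$ on $Z$. By Eq.~\eqref{pert}, $\|f^v+\tau f_y\|_\infty=1+o(\tau)$, and extremality gives $\re(v^\dagger Cy)\le0$. The phase of $y$ is arbitrary, so $v^\dagger Cy=0$. It follows that $C^\dagger v$ lies in the span $Y$ of the vectors
\[
u_\xi=(\xi-\Lambda^\dagger)^{-1}C^\dagger v,\qquad\xi\in Z .
\]
From $S(\xi)^\dagger v=-v$ and Eq.~\eqref{norm}, we obtain
\[
Cu_\xi=-2iv,\qquad\Lambda^\dagger u_\xi=\xi u_\xi-C^\dagger v,\qquad\Lambda u_\xi=\xi u_\xi+C^\dagger v .
\]
Thus $Y$ and $Y^\perp$ are both invariant under $\Lambda$. Since the eigenvalues are simple, each eigenvector lies in one of them. The matrix $C$ maps $Y$ into $\mathbb Cv$ and $Y^\perp$ into $v^\perp$, which proves (a).

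Now take $g$ as in (b). Choose $P$ with $\deg P<\deg E$ and $P(\xi_m)/E(\xi_m)=i|g(\xi_m)|^2$, and put
\[
f=\frac{V-\tau P/2}{E}\,v+\sqrt\tau\,g .
\]
The term of order $\tau$ in $|f|^2$ vanishes at the nodes, so $\|f\|_\infty^2=1+o(\tau)$. By Eq.~\eqref{quad},
\[
|\ell(f)|^2=h^2+\tau\Bigl(|\ell(g)|^2-h\sum_mw_m|g(\xi_m)|^2\Bigr)+O(\tau^2).
\]
Since $|\ell(f)|\le h\|f\|_\infty$, condition (b) follows.\done

\section{Bound-state Solitons and Second-order Solutions}

\subsection{A Single Nondegenerate Soliton}

A nondegenerate soliton has spectral parameters $\epsilon+i\eta_k$ with distinct $\eta_k$, and mutually orthogonal polarizations. We take $c_k=e_k$ for $k\le N\le n$. The constraint in Eq.~\eqref{range2} is strongest at $\lambda=\epsilon$, so the range is the ellipsoid
\[
\sum_{k=1}^N\frac{|q_k|^2}{\eta_k^2}\le1 .
\]
The \emph{maximal height} of the soliton, taken over all its profiles, is therefore $\max_k\eta_k=\|H\|$. This agrees with the classical bound on the depth of the reflectionless potential $-2|q|^2$.

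\subsection{Second-order Solution with Arbitrary Relative Velocity}

We next allow the two modes to have different velocities $-2\epsilon_1$ and $-2\epsilon_2$, as in Figure 2 of \cite{SV}. Let $c_1=e_1$, $c_2=e_2$ and $\eta_1\ge\eta_2$, and put
\[
d=|\epsilon_1-\epsilon_2|,\qquad\Delta=\eta_1^2-\eta_2^2,\qquad\Sigma=\eta_1^2+\eta_2^2,
\]
\[
\Pi=|\lambda_1-\lambda_2|\,|\lambda_1-\lambda_2^*|=\sqrt{d^4+2\Sigma d^2+\Delta^2},\qquad
d_0^2=\frac{\Sigma+\sqrt{\Sigma^2+3\Delta^2}}{3}.
\]

\head{Theorem 4 (Peak Amplitude at Second Order)}
\begin{equation}\label{second}
\cA^2=\begin{cases}
\eta_1^2,& d^2\le\Delta,\\[2pt]
\Pi^2/(4d^2),&\Delta<d^2\le d_0^2,\\[2pt]
\Pi-d^2,& d^2>d_0^2 .
\end{cases}
\end{equation}

\head{Proof.}
After a translation and a reflection of $\lambda$, we may take $\epsilon_1=0$ and $\epsilon_2=d$. Let $D_k=|\lambda-\lambda_k|^2$. By Theorem 1, $\cA^2$ is the maximum of $\alpha_1+\alpha_2$ over the pairs $\alpha_k\ge0$ such that
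\begin{equation}\label{feas}
\frac{\alpha_1}{D_1}+\frac{\alpha_2}{D_2}\le1\quad\text{on }\mathbb R,
\qquad\text{that is,}\qquad W:=D_1D_2-\alpha_1D_2-\alpha_2D_1\ge0 .
\end{equation}
In particular, $\alpha_1+\alpha_2\le\max(D_1,D_2)$ at every real point. If $d^2\le\Delta$, the point $\lambda=0$ gives the bound $\eta_1^2$, which is reached by $(\eta_1^2,0)$.

Let $d^2>\Delta$, and put $x_1=(d^2-\Delta)/(2d)$, $x_2=d-x_1$ and $R=\Pi/(2d)$. At $\lambda=x_1$ we have $D_1=D_2=R^2$, so $\cA\le R$. The pair $\alpha_1=R^2x_2/d$, $\alpha_2=R^2x_1/d$ has sum $R^2$ and gives
\[
W=(\lambda-x_1)^2\bigl[(\lambda-x_2)^2+R^2-d^2\bigr].
\]
This is nonnegative when $\Pi\ge2d^2$, which is equivalent to $d\le d_0$.

For $d>d_0$, put $\gamma=(\Sigma+d^2-\Pi)/2$ and $\alpha_k=\eta_k^2-\gamma$. These numbers equal $(\Pi-d^2\pm\Delta)/2$. They are positive, because $\Pi^2=(d^2+\Delta)^2+4d^2\eta_2^2$. Their product is $\gamma d^2$, and hence
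\[
W=(\lambda^2+\gamma)\bigl((\lambda-d)^2+\gamma\bigr)-\gamma d^2=\bigl[\lambda(\lambda-d)+\gamma\bigr]^2 .
\]
At $\lambda=x_1$, the last bracket equals $\Pi(\Pi-2d^2)/(4d^2)<0$. Thus $W$ has one zero on each side of $x_1$. Since $1/D_1-1/D_2$ changes sign exactly at $x_1$, some weighted average over these two zeros gives $1/D_1$ and $1/D_2$ the same mean $\kappa$. Averaging Eq.~\eqref{feas} shows that every allowed pair has $\kappa(\alpha_1+\alpha_2)\le1$. Equality holds for the chosen pair, whose sum is $\Pi-d^2$.\done

Unlike its scalar counterpart, the peak amplitude depends on the relative velocity $2d$. The weaker mode adds nothing to it until this velocity exceeds $2\sqrt{\eta_1^2-\eta_2^2}$. In fast collisions, $\cA^2$ tends to $\eta_1^2+\eta_2^2$.

\section{Peak Amplitudes in Higher-order Collisions of Nondegenerate Solitons}

Consider $K$ incoming nondegenerate solitons with velocities $-2\epsilon_b$, where $\epsilon_1>\cdots>\epsilon_K$. Degenerate solitons are included as the case of one mode. Soliton $b$ is described by its own mass matrix $H_b\ge0$. The nonzero eigenvalues of $H_b$ are the distinct parameters $\eta$ of its modes, and the eigenvectors are their polarizations. Its maximal height is $h_b=\|H_b\|$.

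The Appendix shows that every such configuration is realized by Eq.~\eqref{sol}, that $H=\sum_bH_b$, and that $\cK$ consists of the functions
\begin{equation}\label{casc}
f=\sum_{b=1}^KS_1\cdots S_{b-1}(\lambda-\epsilon_b-iH_b)^{-1}p_b,\qquad
S_b=\frac{\lambda-\epsilon_b+iH_b}{\lambda-\epsilon_b-iH_b},
\end{equation}
with $p_b\in\operatorname{ran}H_b$. For these functions, $\ell(f)=\sum_bp_b$.

\subsection{Collisions with a Common Polarization Frame}

Let $H_b=\operatorname{diag}(\eta_{b1},\ldots,\eta_{bn})$, where $\eta_{bk}=0$ for an absent mode. This is the case in which every $c_j$ is parallel to a coordinate vector. Put $E_k=\prod_b(\lambda-\epsilon_b-i\eta_{bk})$.

\head{Theorem 5 (Dominant-mode Rule)}
\emph{For a common polarization frame,}
\begin{equation}\label{dom}
\max_k\sum_b\eta_{bk}\le\cA\le\sum_b\max_k\eta_{bk}=\sum_bh_b .
\end{equation}
\emph{Equality holds on the right if and only if the strongest modes of all the solitons lie in the same component. Suppose further that all $\eta_{bk}>0$ and that the maximum on the left is $h=\sum_b\eta_{bk_0}$. With the nodes and weights of $E_{k_0}$, we have $\cA=h$ if and only if}
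\begin{equation}\label{crit}
\sum_mw_m\Bigl|\frac{E_k(\xi_m)}{E_{k_0}(\xi_m)}\Bigr|^2\le h\qquad\text{for all }k .
\end{equation}

\head{Proof.}
The lower bound is $\|H\|$. By Eq.~\eqref{casc}, the components of $f\in\cK$ are $P_k/E_k$ with $\deg P_k<K$. Let $\widetilde E=\prod_b(\lambda-\epsilon_b-ih_b)$, and let $\widetilde f$ have components $P_k/\widetilde E$. Then $\ell(\widetilde f)=\ell(f)$. On the real axis $|E_k|\le|\widetilde E|$, so $|\widetilde f|\le|f|$. Eq.~\eqref{quad} for $\widetilde E$ gives
\[
|\ell(f)|\le\sum_m\widetilde w_m|\widetilde f(\widetilde\xi_m)|\le\|f\|_\infty\sum_bh_b .
\]
Equality for an extremal $f$ requires $|E_k(\widetilde\xi_1)|=|\widetilde E(\widetilde\xi_1)|$ for some $k$, and hence $\eta_{bk}=h_b$ for all $b$. Conversely, this condition makes the two bounds in Eq.~\eqref{dom} coincide.

If all $\eta_{bk}>0$, then $\dim\cK=nK$, so the $P_k$ are arbitrary. The values of $g=P_k/E_k$ at the $K$ nodes of $E_{k_0}$ are then arbitrary too, and
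\[
\ell(g)=\ell(P_k/E_{k_0})=-i\sum_mw_m\,g(\xi_m)\frac{E_k(\xi_m)}{E_{k_0}(\xi_m)} .
\]
By the Cauchy--Schwarz inequality and its case of equality, Eq.~\eqref{crit} is equivalent to condition (b) of Theorem 3 for $v=e_{k_0}$. Condition (a) holds by assumption.\done

These results give the exact limits of amplitude control for the fourth-order examples of \cite{SV}. Figures 4 and 5 of that paper use the spectral parameters $\pm10+i$ and $\pm10+2i$. In Figure 4 all polarizations are parallel, so $\cA=6$. In Figure 5(b), the modes with $\eta=1$ lie in the first component and those with $\eta=2$ lie in the second, so $\cA=4$.

In Figure 6 of \cite{SV}, the strongest modes lie in different components, and Eq.~\eqref{dom} gives $3.1\le\cA\le3.2$. Here
\[
E_1=\lambda^2-2.01-i(3\lambda+0.1),\qquad E_2=\lambda^2-2.29-i(3.1\lambda+0.07).
\]
At the nodes $\xi=\pm\sqrt{2.29}$ of $E_2$, we find $|E_2|^2-|E_1|^2=1.3134-0.166\,\xi>0$. Thus Eq.~\eqref{crit} holds, and $\cA=3.1$ exactly.

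\subsection{Fourth-order Collision with Misaligned Frames}

For degenerate solitons, Theorem 2 shows that the peak never exceeds the sum of the individual heights. For nondegenerate solitons with different frames, this limit can fail.

\head{Theorem 6 (A Peak above the Sum of the Maximal Heights)}
\emph{Let $n=K=2$ and $\epsilon_1=-\epsilon_2=\epsilon>0$. Let $H_1$ and $H_2$ be obtained from $\operatorname{diag}(1,\delta)$, $0<\delta<1$, by rotating the frame through the angles $\theta$ and $-\theta$. Then, as $\theta\to0$,}
\begin{equation}\label{super}
\cA\ge2+\Gamma\theta^2+o(\theta^2),\qquad
\Gamma=\frac{(1-\delta^2)(1-4\epsilon^2-4\delta-\delta^2)}{4(\epsilon^2+\delta^2)} .
\end{equation}
\emph{If $4\epsilon^2+4\delta+\delta^2<1$, then $\cA>h_1+h_2=2$ for all sufficiently small $\theta\ne0$.}

\head{Proof.}
Put $\tau=\tan\theta$, $\mu=\epsilon-i$ and $\nu=\epsilon-i\delta$. With a constant $\beta\in\mathbb C$ to be chosen, take
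\[
p_1=\begin{pmatrix}1\\ \tau\end{pmatrix}+\tau\beta\begin{pmatrix}-\tau\\1\end{pmatrix},\qquad
p_2=\begin{pmatrix}1\\ -\tau\end{pmatrix}-\tau\beta\begin{pmatrix}\tau\\1\end{pmatrix}
\]
in Eq.~\eqref{casc}. Each $p_b$ is written as a sum of eigenvectors of $H_b$, and $|\ell(f)|=2|1-\tau^2\beta|$. On the real axis, $f$ has the same modulus as
\[
g=S_1^{-1}f=(\lambda-\epsilon+iH_1)^{-1}p_1+(\lambda+\epsilon-iH_2)^{-1}p_2 .
\]
The components of $g$ are
\[
g_1=\frac{2\lambda}{\lambda^2-\mu^2}-\frac{2\tau^2\beta\lambda}{\lambda^2-\nu^2},\qquad
g_2=\frac{2\tau\mu}{\lambda^2-\mu^2}+\frac{2\tau\beta\nu}{\lambda^2-\nu^2}.
\]
We have $|\lambda^2-\mu^2|^2=(\lambda^2-|\mu|^2)^2+4\lambda^2$. For $\tau=0$, therefore, $|g|\le1$, with equality exactly at $\lambda=\pm|\mu|$. At these points $\lambda^2-\mu^2=2i\mu$. Put
\[
\rho=\frac{2i\mu}{|\mu|^2-\nu^2},\qquad B=\frac{\beta\rho\nu}{\mu}.
\]
At both points, $|g_1|=|1-\tau^2\beta\rho|$ and $|g_2|=|\tau(1+B)|$. Eq.~\eqref{pert}, with $\tau^2$ as the small parameter, gives
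\[
\|f\|_\infty^2=1+\tau^2\bigl(|1+B|^2-2\re(\beta\rho)\bigr)+o(\tau^2).
\]
Now $\beta(\rho-1)=BX$, where
\[
X=\frac{\nu^2-\mu^2}{2i\nu}=\frac{(1-\delta)(\mu+\nu)}{2\nu}.
\]
By Theorem 1,
\[
\frac{\cA^2}{4}\ge\frac{|\ell(f)|^2}{4\|f\|_\infty^2}=1+\tau^2\bigl(2\re(BX)-|1+B|^2\bigr)+o(\tau^2).
\]
Choose $\beta$ so that $B=X^*-1$. The coefficient of $\tau^2$ becomes
\[
|X|^2-2\re X=\frac{1-\delta}{4|\nu|^2}\Bigl[(1-\delta)\bigl(4\epsilon^2+(1+\delta)^2\bigr)-8\epsilon^2-4\delta(1+\delta)\Bigr]=\Gamma ,
\]
which proves Eq.~\eqref{super}.\done

\subsection{Collisions with Arbitrary Frames}

Although the limit $\sum_bh_b$ can be exceeded, the strongest modes still control the peak. The scalar bound $\sum_j\eta_j$ can be almost $n\sum_bh_b$. The next result replaces the factor $n$ by an absolute constant.

\head{Theorem 7 (Bound Independent of the Number of Components)}
\emph{For any number of incoming nondegenerate solitons with arbitrary frames,}
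\[
\cA\le\min\Bigl(\sqrt n,\frac52\Bigr)\sum_bh_b .
\]

We use a theorem of Pommerenke \cite{Pom}. If $J\subset\mathbb R$ is compact with length $|J|$, and $g$ is analytic outside $J$ with $|g|\le1$ and $g(\infty)=0$, then $|\ell(g)|\le|J|/4$. The level sets used below are those studied in the theory of rational Ahlfors functions \cite{FY}.

\head{Proof.}
Put $h=\sum_bh_b$. The factor $\sqrt n$ follows from Eq.~\eqref{two}, since $\|H\|\le h$ and $\tr H\le nh$. For the other factor, let $f\in\cK$ with $\|f\|_\infty\le1$, and define
\[
F(\lambda)=\sum_b\frac{h_b}{\lambda-\epsilon_b}.
\]
Choose $r\in(0,1)$ that is not the modulus of a critical value of $F$, and put $L=\log\frac{1+r}{1-r}$. Let $\Omega$ be the component of $\{|F|<r\}$ in the Riemann sphere that contains $\infty$.

\emph{Growth of $f$.} By Eq.~\eqref{casc} and the maximum principle, $|f|\le1$ in the lower half-plane, and $|(S_1\cdots S_K)^{-1}f|\le1$ in the upper half-plane. For $\lambda\in\Omega$ with $\im\lambda>0$, the numbers $s_b=-\im[h_b/(\lambda-\epsilon_b)]$ are positive, and their sum is $-\im F<r$. The matrix $S_b$ is normal, with eigenvalues $(1+i\eta\omega)/(1-i\eta\omega)$, where $\omega=1/(\lambda-\epsilon_b)$ and $0\le\eta\le h_b$. Hence
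\[
\log\|S_b\|\le\log\frac{1+s_b}{1-s_b}\le\frac Lr\,s_b ,
\]
where the last step uses convexity. Thus $f$ is analytic in $\Omega$, and $\log|f|\le(L/r)\max(-\im F,0)$ there.

Let $\chi$ be analytic in $|w|<r$, with $\re\chi$ equal to the harmonic extension of $(L/r)\max(-\im w,0)$ from the circle $|w|=r$. The extended function is convex, so $\re\chi$ dominates it in the disc. Therefore
\begin{equation}\label{grow}
|f\,e^{-\chi(F)}|\le1\quad\text{in }\Omega,\qquad\re\chi(0)=L/\pi .
\end{equation}

\emph{Geometry of $\Omega$.} The complement of $\Omega$ consists of finitely many disjoint closed Jordan domains. By the maximum principle, each contains a pole of $F$. Since the poles are real and $\Omega$ is symmetric about the real axis, each of these domains is symmetric too. Hence the part of $\Omega$ above the axis is a Jordan domain in the sphere. Map it conformally onto the upper half-plane, fixing $\infty$. After reflection and scaling, we obtain a conformal map $\zeta=\lambda+O(1)$ of $\Omega$ onto the complement of a finite union $J$ of real intervals.

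As a function of $\zeta$ in the upper half-plane, $\log\frac{r+F}{r-F}$ has bounded imaginary part. Its boundary values are $-\pi/2$ inside $J$ and $0$ outside $J$. The function vanishes at infinity, so
\[
\log\frac{r+F}{r-F}=\frac12\int_J\frac{ds}{\zeta-s}.
\]
Comparing the terms of order $1/\zeta$ gives $|J|=4h/r$.

\emph{Final estimate.} For any unit vector $v$, apply Pommerenke's theorem to $v^\dagger fe^{-\chi(F)}$ as a function of $\zeta$. By Eq.~\eqref{grow},
\[
|\ell(f)|\le\frac hr\Bigl(\frac{1+r}{1-r}\Bigr)^{1/\pi}.
\]
Only finitely many $r$ are excluded. Letting $r\to3/4$ gives the constant $\frac43\,7^{1/\pi}<\frac52$.\done

\section{Conclusion}

The present work determines the exact range of the Gram-determinant solutions of the Manakov system at every order. The dependence on the positions and phases, which is highly nonlinear in the determinant formula, reduces to one convex constraint on a rational function. This description gives sharp amplitude bounds, a closed formula at second order, and exact peak amplitudes for broad classes of higher-order collisions. It also shows two effects that are absent in the scalar equation: the peak amplitude depends on the velocities, and it can exceed the sum of the maximal heights of the colliding solitons. The excess established here is small, being of second order in the misalignment angle. The best constant in Theorem 7 remains open. It lies in $(1,\sqrt2\,]$ for two components and in $(1,5/2)$ when the number of components is unrestricted.

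\section{Appendix}
\subsection{Asymptotic Analysis of the Incoming Solitons}

The following argument is a matrix form of the standard analysis of vector soliton scattering \cite{Man,Tsu,Qin}. Let the poles be simple, and group them by their real parts $\epsilon_1>\cdots>\epsilon_K$. Let $\omega_j$ be the coordinate vectors of $\mathbb C^N$. Fix a group $b$, and let $Y_-$ and $Y_+$ be the spans of the $\omega_j$ in the earlier and later groups, respectively.

Let $t\to-\infty$ with $x+2\epsilon_bt$ bounded. Then $a_j\to0$ in the earlier groups and $|a_j|\to\infty$ in the later groups, while $|a_j|$ stays bounded above and below in group $b$. The value of $q$ depends continuously on the nonzero vectors $(a_j,c_j)$ and is unchanged when any of them is rescaled. With an error tending to zero, we may therefore replace these vectors by $(0,c_j)$ in the earlier groups and by $(1,0)$ in the later groups.

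After this replacement, $a$ and $G_a$ vanish on $Y_-$, while $C$ and $G_C$ vanish on $Y_+$. For $j$ in group $b$, put
\[
\widetilde\omega_j=\omega_j-\pi_-\omega_j-\pi_+\omega_j ,
\]
where $\pi_-$ is the $G_C$-orthogonal projection onto $Y_-$ and $\pi_+$ is the $G_a$-orthogonal projection onto $Y_+$. The spaces $Y_-$, $Y_+$ and $\operatorname{span}\{\widetilde\omega_j\}$ are mutually $G$-orthogonal, and only the last contributes to $aG^{-1}C^\dagger$. Since $\Lambda\widetilde\omega_j-\lambda_j\widetilde\omega_j\in Y_-\oplus Y_+$, Eq.~\eqref{lyap} gives
\[
(\lambda_j-\lambda_l^*)\,\widetilde\omega_l^\dagger G\widetilde\omega_j=i(\widetilde a_l^*\widetilde a_j+\widetilde c_l^\dagger\widetilde c_j),\qquad
\widetilde a_j=a(\omega_j-\pi_+\omega_j),\quad\widetilde c_j=C(\omega_j-\pi_-\omega_j).
\]
The same identity for $G_a$ and $G_C$ separately, with $l=j$, shows that $\widetilde a_j$ and $\widetilde c_j$ are nonzero. Also, $\widetilde a_j/a_j$ depends only on the spectral parameters. The incoming wave $b$ is thus the solution \eqref{sol} built from the poles of group $b$ and the polarizations $\widetilde c_j$. These polarizations do not depend on $a_0$.

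We return to the original pair $(\Lambda,C)$ and orthonormalize the $\omega_j$ with respect to $G_C$, group by group. Then Eq.~\eqref{norm} holds, $C=(C_1,\ldots,C_K)$, and $\Lambda$ is block upper triangular, with
\begin{equation}\label{block}
\Lambda_{bb}-\Lambda_{bb}^\dagger=iC_b^\dagger C_b,\qquad\Lambda_{bb'}=iC_b^\dagger C_{b'}\quad(b<b').
\end{equation}
The eigenvectors of $\Lambda_{bb}$ are the vectors $\omega_j-\pi_-\omega_j$, so $(\Lambda_{bb},C_b)$ are the data of the incoming wave $b$.

If this wave is a nondegenerate soliton, the $\widetilde c_j$ are mutually orthogonal. By Eq.~\eqref{block}, so are the eigenvectors of $\Lambda_{bb}$. We may then take $\Lambda_{bb}$ diagonal, and the columns of $C_b$ become $\sqrt{2\eta_j}\,\widetilde c_j/|\widetilde c_j|$. Hence
\[
C_bC_b^\dagger=2H_b,\qquad C_b(\lambda-\Lambda_{bb})^{-1}=(\lambda-\epsilon_b-iH_b)^{-1}C_b,\qquad H=\sum_bH_b .
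\]
Conversely, any prescribed $\epsilon_b$ and $H_b$ determine such blocks $\Lambda_{bb}$ and $C_b$. Eq.~\eqref{block} then defines a pair $(\Lambda,C)$ with distinct eigenvalues and $G_C=I$, whose incoming solitons are the prescribed ones.

Finally, write $y$ and $u=(\lambda-\Lambda)^{-1}y$ in blocks, and put $p_b=C_by_b$ and $\sigma_b=\sum_{b'\ge b}C_{b'}u_{b'}$. Eq.~\eqref{block} gives $(\lambda-\Lambda_{bb})u_b=y_b+iC_b^\dagger\sigma_{b+1}$, and hence
\[
\sigma_b=(\lambda-\epsilon_b-iH_b)^{-1}p_b+S_b\,\sigma_{b+1}.
\]
Since $f_y=\sigma_1$ and $\sigma_{K+1}=0$, Eq.~\eqref{casc} follows.

\end{document}
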